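# A Universal Fourth-Root Bound on Lyapunov Exponents of Classical Many-Body Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the Lyapunov exponents of a classical system in terms of its excitation energy $E$. If the potential is bounded below and its fourth derivative is bounded by $M$, every trajectory obeys $\lambda\le C(ME)^{1/4}$. The constant is absolute: it does not depend on the number of particles, on the stiffness of the forces or on the nature of the ground state. We obtain optimal bounds for sums of exponents as well. For lattice and mean-field systems in equilibrium, the Kolmogorov–Sinai entropy per degree of freedom is at most the fourth root of the energy per degree of freedom, up to a logarithm and uniformly in the size. For a rigid cluster the power improves to $1/2$, which excludes the proposed law $\lambda\propto T^{0.4498}$ as $T\to0$.

---

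How chaotic a system can be at a given excitation energy is a question shared by the physics of nuclei, atomic clusters, frustrated magnets and glasses. Their ground states range from isolated minima to highly degenerate sets, so it is not obvious that one law should cover them all. The known results are of four kinds.

1) Bonasera, Latora and Rapisarda [1] simulated nuclear and helium clusters. They proposed two universal laws for the largest Lyapunov exponent: $\lambda\propto|T-T_c|^{-0.15}$ near fragmentation, and $\lambda\propto T^{0.4498}$ at low temperature. The second power is that of the period-doubling transition [2].

2) Later simulations found peaks or kinks at phase transitions, and low-temperature powers that depend on the model [3]. A classical spin liquid gives $T^{0.48}$ [4], and free motion on a smooth manifold of minima gives $T^{1/2}$ [5].

3) For homogeneous quartic potentials, such as classical matrix models, scaling gives $T^{1/4}$ [6]. At high energy, Hashimoto *et al.* conjectured that $\lambda$ grows at most linearly in $E$ [7].

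4) General rigorous bounds rest on the Hessian of the potential. A recent one, due to Das [8], reads $\lambda\le\frac12+\frac12\overline{\|\nabla^2V\|}$ for unit mass, where the bar is a time average. Such bounds grow with the stiffness and do not vanish with the energy.

To our knowledge, no bound that vanishes with the energy has been proved for arbitrary ground states. Here we prove one, with the best possible power.

Consider $n$ coordinates of unit mass, with velocities $v=\dot q$ and energy $E=\frac12|v|^2+V(q)$. We assume only that $V\in C^4(\mathbb R^n)$ and that, for some $M>0$,

$$V\ge0,\qquad |D^4V(q)[w,x,y,z]|\le M\|w\|\,\|x\|\,\|y\|\,\|z\| . \tag{1}$$

In **case I**, $\|x\|$ is the Euclidean norm $|x|$. In **case II**, which is more restrictive, $\|x\|=(\sum_i x_i^4)^{1/4}$.

Let $K(t)$ be the Hessian of $V$ at $q(t)$, and let $\Phi_t$ be the propagator of $\ddot\xi=-K(t)\xi$. For $1\le k\le n$ put

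$$\Lambda_k=\limsup_{t\to\infty}t^{-1}\ln\|\wedge^k\Phi_t\| .$$

This is the sum of the $k$ largest exponents whenever they exist, and $\lambda=\Lambda_1$. Below, $C$ denotes absolute constants and $a\lesssim b$ means $a\le Cb$. Our results are the following.

**Theorem 1.** *In case I, every trajectory satisfies*

$$\lambda\le C\,(ME)^{1/4}. \tag{2}$$

**Theorem 2.** *In case II the following hold.*

*(a) Every trajectory satisfies $\Lambda_k\le Ck^{7/8}(ME)^{1/4}$.*

*(b) Let $\bar Q$ and $\bar G$ be the upper limits of the time averages of $\sum_i v_i^4$ and $\sum_i(\partial_iV)^4$. For every $\tau>0$ and every integer $J\ge1$,*

$$\Lambda_k\lesssim \frac k\tau+M\tau^3E+M^2\tau^7\big(J\bar Q+2^{-J}\tau^4\bar G\big). \tag{3}$$

*(c) Suppose the Gibbs state at temperature $T$ exists, possibly modulo translation symmetries of $V$. Suppose that $\varepsilon=\langle E\rangle/n$ and $\Omega^4=\langle\sum_i(\partial_iV)^4\rangle/nT^2$ are finite, and put $L=\ln(2+\Omega^4/M\varepsilon)$. Then*

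$$\frac{\langle\Lambda_k\rangle}{k}\lesssim(M\varepsilon)^{1/4}\max\Big\{\Big(\frac nk\Big)^{1/4},\Big(\frac{nL}{k}\Big)^{1/8}\Big\}. \tag{4}$$

*In particular, $h=\langle\Lambda_n\rangle$ obeys $h/n\lesssim(M\varepsilon)^{1/4}L^{1/8}$.*

For compact energy surfaces, $h$ is the Kolmogorov–Sinai entropy [9]. The quantity $\Omega$ is a microscopic frequency: when boundary terms vanish, integration by parts gives $\langle(\partial_iV)^4\rangle\le9T^2\langle K_{ii}^2\rangle$.

**Theorem 3.** *Let $V$ be the potential of $N$ particles in $\mathbb R^3$, invariant under rigid motions and $C^3$ near a non-collinear minimum $q_*$. Assume that the rigid motions are the only zero modes at $q_*$. Then trajectories starting near $q_*$ with small excitation energy $E$ satisfy $\lambda\le C_VE^{1/2}$, where $C_V$ depends on the cluster.*

Assumption (1) covers the potentials $\sum_{a<b}c_{ab}\,\phi_{ab}(q_a-q_b)+\sum_a\phi_a(q_a)$ that are bounded below and whose $\phi$'s have uniformly bounded fourth derivatives. By Hölder's inequality, case II holds with $M$ independent of the size as long as $\max_a\sum_b|c_{ab}|$ stays bounded. This includes FPU-$\beta$ and $\phi^4$ lattices, frustrated or disordered rotors on graphs of bounded degree, and Kac-normalized mean-field models. For a fluid with smooth pair forces, $M$ may grow in proportion to $N$.

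The proof uses $V\ge0$ to control the cubic couplings by the quadratic and quartic ones. That idea underlies the Fefferman–Phong inequality and the associated decomposition into sums of squares [10]. We do not use that decomposition, whose standard constants depend on $n$. We also borrow the frequency splitting of paraproducts [11], and the use of orthonormal families to bound sums of exponents [12].

We choose the unit of length so that $M=1$. We take $E>0$, since $E=0$ is a stationary minimum. Symmetric matrices are identified with quadratic forms.

A family of $m$ vectors is written as an $n\times m$ matrix $U$, with Schatten norms $\|U\|_p$. **In case I we use only $m=1$.** For a diagonal matrix $Y\ge0$, put $[Y]=\max_iY_{ii}$ in case I and $[Y]=(\sum_iY_{ii}^2)^{1/2}$ in case II. In both cases $Y(u,u)\le[Y]\|u\|^2$.

Let $\gamma$ be a centered Gaussian vector with covariance $\Sigma=UU^{\mathsf T}$. Put $\rho=\operatorname{Tr}\Sigma$ in case I and $\rho=(\sum_i\Sigma_{ii}^2)^{1/2}$ in case II. Then $\mathbb E\|\gamma\|^4=3\rho^2$ and $\rho\le\|U\|_4^2$. Hence, for $\delta\ge0$,

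$$\Delta(u,u)\le\delta\|u\|^2\ \text{ for all }u\quad\Longrightarrow\quad \operatorname{Tr}U^{\mathsf T}\Delta U\le\sqrt3\,\delta\,\|U\|_4^2 . \tag{5}$$

**Lemma 1.** *Fix $q$, and put $K=D^2V(q)$ and $\Theta(y)=D^3V(q)[y,\cdot,\cdot]$. For every $y$ there is a diagonal $Y\ge0$ such that*

$$K+\Theta(y)+Y\ge0,\qquad [Y]\le\eta:=\sqrt{2V(q+y)}+\|y\|^2 .$$

*Proof.* Let $K_y=D^2V(q+y)$. Taylor's formula gives, for all $s>0$,

$$0\le\mathbb E\,V(q+y+\sqrt s\,\gamma)\le V(q+y)+\tfrac s2\operatorname{Tr}K_y\Sigma+\tfrac18s^2\rho^2 .$$

Thus $\operatorname{Tr}K_y\Sigma\ge-\sqrt{2V(q+y)}\,\rho$. Also

$$|\operatorname{Tr}(K_y-K-\Theta(y))\Sigma|\le\tfrac12\|y\|^2\,\mathbb E\|\gamma\|^2\le\|y\|^2\rho .$$

Therefore $\operatorname{Tr}(K+\Theta(y))\Sigma\ge-\eta\rho$. In case I take $Y=\eta\mathbf 1$.

In case II, $\eta\rho$ is the maximum of $\operatorname{Tr}Y\Sigma$ over diagonal $Y\ge0$ with $[Y]\le\eta$. Apply the minimax theorem to this compact convex set and to $\{\Sigma\ge0,\ \operatorname{Tr}\Sigma=1\}$. It gives one $Y$ with $\operatorname{Tr}(K+\Theta(y)+Y)\Sigma\ge0$ for every $\Sigma\ge0$. ∎

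Taking $y=0$, we choose for each time a diagonal $D(t)\ge0$ with $K(t)+D(t)\ge0$ and $[D(t)]\le\sqrt{2E}$. No regularity in $t$ is needed. We measure the separation of nearby trajectories with the metric

$$W_\tau(t)=|\dot\xi|^2+(K(t)+D(t))(\xi,\xi)+\tau^{-2}|\xi|^2 . \tag{6}$$

We first study its growth for $\tau=1$ on the interval $[0,1]$. Let $\Theta$ be evaluated at $q(0)$, and put

$$P=K(0)+D(0)\ge0,\qquad |y|_P^2=P(y,y),\qquad |U|_P^2=\operatorname{Tr}U^{\mathsf T}PU .$$

By Taylor's formula,

$$V(q(0)+y)+V(q(0)-y)\le2E+|y|_P^2+\|y\|^4 .$$

Both terms on the left are nonnegative. Applying Lemma 1 to $\pm y$ and adding the two diagonal matrices, we obtain a diagonal $Y\ge0$ with

$$-(P+Y)\le\Theta(y)\le P+Y,\qquad [Y]\lesssim\sqrt E+|y|_P+\|y\|^2 . \tag{7}$$

**Lemma 2.** *For families $A$ and $B$, put $\kappa=\|AB^{\mathsf T}\|_2$ and*

$$\beta=|A|_P\|B\|_4+\|A\|_4|B|_P+E^{1/4}\kappa .$$

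*Then $|\operatorname{Tr}A^{\mathsf T}\Theta(y)B|\lesssim\beta\|y\|+\kappa|y|_P$.*

*Proof.* We may assume $\kappa>0$ and $y\ne0$. Apply (7) to $sy$, with $s>0$. Let $R$ be the $2n\times n$ matrix obtained by stacking $P^{1/2}$ and $Y^{1/2}$. Since $R^{\mathsf T}R=P+Y$, we can write $s\Theta(y)=R^{\mathsf T}\Gamma R$ with $\|\Gamma\|_\infty\le1$.

Expand in the four blocks of $\Gamma$. We have $\|Y^{1/2}B\|_2^2\le[Y]\|B\|_4^2$, and likewise for $A$. By Hölder's inequality, the block with two factors $Y^{1/2}$ contributes at most $[Y]\kappa$. Hence

$$s\,|\operatorname{Tr}A^{\mathsf T}\Theta(y)B|\le|A|_P|B|_P+[Y]^{1/2}\beta+[Y]\kappa ,$$

where $[Y]\lesssim\sqrt E+s|y|_P+s^2\|y\|^2$.

Since $\kappa\le\|A\|_4\|B\|_4$, we have $|A|_P|B|_P\,\kappa\le\beta^2/4$. Also $E^{1/4}\kappa\le\beta$. Choose $s=\beta/(\kappa\|y\|)$. After division by $s$, each term is at most a constant times $\beta\|y\|$, $\kappa|y|_P$ or their geometric mean. ∎

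Next we resolve the velocity into frequencies. Let $f$ have period 2, with $f=(2-t)v(t)$ on $[0,1]$ and $f=0$ on $(-1,0)$. Expand it in the modes $e^{i\pi\nu t}$, $\nu\in\mathbb Z$. Let $f_0$ be its mean, and for $j\ge1$ let $f_j$ be the part with $2^{j-1}\le|\nu|<2^j$. Define

$$s_j^2=\int_{-1}^1\|f_j\|^2dt,\qquad S=\sum_js_j^2,\qquad Q=\int_0^1\|v\|^4dt,\qquad Z=E+Q+S^2 .$$

On paths $u\in H^1([0,1];\mathbb R^n)$ consider the two quadratic forms

$$\mathcal A(u)=|u(0)|^2+\int_0^1\big(|\dot u|^2+\tfrac12|u|_P^2\big)dt,$$

$$\mathcal E(u)=\int_0^1\big[(2-t)\dot K+\tfrac12P-K\big](u,u)\,dt+D(1)(u(1),u(1)).$$

**Lemma 3.** *If $u_1,\dots,u_m$ are orthonormal for $\mathcal A$, then*

$$\sum_\alpha\mathcal E(u_\alpha)\lesssim Z^{1/4}m^{3/4}+Z^{1/2}m^{1/2}.$$

*Proof.* We first bound the displacement $x(t)=q(t)-q(0)$, which satisfies $\|x\|^4\le Q$. Put $\varphi(\sigma)=V(q(0)+\sigma x)\ge0$. The identity

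$$\varphi(-1)+\varphi(2)=9\varphi(0)+9\varphi(1)-16\varphi(\tfrac12)$$

is exact for cubic polynomials, so it holds here with an error $O(Q)$. Since $\varphi(0),\varphi(1)\le E$, it gives $\varphi(-1)\lesssim E+Q$. Moreover,

$$K(0)(x,x)\le\varphi(1)+\varphi(-1)+Q,\qquad D(0)(x,x)\le\sqrt{2EQ}.$$

Therefore

$$|x(t)|_P^2\lesssim E+Q . \tag{8}$$

Integration by parts expresses the Fourier coefficients of $f$ as

$$2\hat f(\nu)=(-1)^\nu x(1)+\int_0^1[1+i\pi\nu(2-t)]\,x(t)e^{-i\pi\nu t}dt .$$

By (8) and Parseval's identity, the numbers $p_j^2=4^{-j}\int_{-1}^1|f_j|_P^2dt$ satisfy

$$\sum_jp_j^2\lesssim Z . \tag{9}$$

Let $U(t)$ have columns $u_\alpha(t)$, extended evenly with period 2. Orthonormality gives

$$\int_{-1}^1\big(\|U\|_2^2+\|\dot U\|_2^2+|U|_P^2\big)dt\lesssim m . \tag{10}$$

It also gives $\mathcal A(Uc)=1$ for every unit vector $c\in\mathbb R^m$. Let $U^F$ be the part of $U$ with frequencies in a symmetric set $F$. Cauchy–Schwarz applied to the Fourier series of $Uc$ yields

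$$\|U^F(t)\|_\infty\lesssim\Big(\sum_{\nu\in F}\frac1{1+\nu^2}\Big)^{1/2},\qquad \|U^F(t)\|_4\le m^{1/4}\|U^F(t)\|_\infty . \tag{11}$$

In particular $\|U(t)\|_4^2\lesssim m^{1/2}$.

We now dispose of the simpler terms in $\mathcal E$. Taylor's formula, together with (7) for $y=2x$ and (8), gives the first of the bounds

$$(\tfrac12P-K(t))(u,u)\lesssim\sqrt Z\|u\|^2,$$

$$(\dot K(t)-\Theta(v))(u,u)\le\|x\|\,\|v\|\,\|u\|^2,\qquad D(1)(u,u)\le\sqrt{2E}\,\|u\|^2 .$$

The other two follow from (1) and from the choice of $D$. By (5), these three terms contribute at most $CZ^{1/2}m^{1/2}$. What remains is

$$\int_{-1}^1\operatorname{Tr}U^{\mathsf T}\Theta(f)U\,dt=\sum_j\int_{-1}^1\operatorname{Tr}U^{\mathsf T}\Theta(f_j)U\,dt .$$

For $j\ge1$, split $U=U^<+U^\sim+U^>$ according to whether $|\nu|<2^{j-2}$, $2^{j-2}\le|\nu|<2^{j+1}$ or $|\nu|\ge2^{j+1}$. Put $U^\ge=U^\sim+U^>$. Products of $U^<$ with $U^<$ or with $U^>$ contain no frequency of $f_j$. The $j$th integral therefore equals

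$$2\int\operatorname{Tr}(U^\sim)^{\mathsf T}\Theta(f_j)U^<\,dt+\int\operatorname{Tr}(U^\ge)^{\mathsf T}\Theta(f_j)U^\ge\,dt . \tag{12}$$

For $j=0$ only the second term is present, with $U^\ge=U$.

By (11), $\|U^<\|_\infty\lesssim1$ and $\|U^\sim\|_\infty,\|U^\ge\|_\infty\lesssim2^{-j/2}$. Put $a_j^2=\int(|U^\sim|_P^2+4^j\|U^\sim\|_2^2)\,dt$. Each frequency belongs to at most three bands $U^\sim$, so (10) gives

$$\sum_{j\ge1}a_j^2\lesssim m,\qquad \int\big(|U^<|_P^2+|U^\ge|_P^2+4^j\|U^\ge\|_2^2\big)dt\lesssim m .$$

Apply Lemma 2 at each time to the first term of (12). Here $\kappa\lesssim\|U^\sim\|_2$ and

$$\beta\lesssim m^{1/4}|U^\sim|_P+2^{-j/2}m^{1/4}|U^<|_P+E^{1/4}\|U^\sim\|_2 .$$

Its integral is thus at most a constant times

$$s_j\big(m^{1/4}a_j+2^{-j/2}m^{3/4}+2^{-j}E^{1/4}m^{1/2}\big)+p_ja_j .$$

In the second term, $\kappa\lesssim2^{-j/2}\|U^\ge\|_2$ and $\beta\lesssim2^{-j/2}m^{1/4}|U^\ge|_P+E^{1/4}\kappa$. Its integral is at most a constant times

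$$2^{-j/2}\big[s_j(m^{3/4}+E^{1/4}m^{1/2})+p_jm^{1/2}\big].$$

Summing over $j$ by Cauchy–Schwarz and using (9), we get at most a constant times

$$S^{1/2}(m^{3/4}+E^{1/4}m^{1/2})+Z^{1/2}m^{1/2}.$$

Since $S\le Z^{1/2}$ and $E\le Z$, the lemma follows. ∎

**Lemma 4.** *There is an absolute constant $C_0$ with the following properties. In case I, if $C_0Z<1$, every solution $\xi$ satisfies $W_1(1)\le9W_1(0)$. In case II, this inequality holds on a subspace of solutions of codimension at most $C_0Z$.*

*Proof.* The form $\mathcal A$ is positive definite on the $2n$-dimensional space of solutions. Diagonalize $\mathcal E$ with respect to it. If $m$ eigenvalues exceed $1/2$, Lemma 3 gives

$$m\lesssim Z^{1/4}m^{3/4}+Z^{1/2}m^{1/2},$$

hence $m\le C_0Z$. In case I we apply this to a single eigenvector and find that there is none when $C_0Z<1$. On the span of the remaining eigenvectors, $\mathcal E\le\mathcal A/2$.

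For a solution, $e(t)=|\dot\xi|^2+K(\xi,\xi)$ satisfies $\dot e=\dot K(\xi,\xi)$. Integrating the derivative of $(2-t)e$ gives

$$e(1)+D(1)(\xi(1),\xi(1))+\mathcal A(\xi)=2e(0)+|\xi(0)|^2+\mathcal E(\xi).$$

The sum $w$ of the first two terms is nonnegative. On our subspace, $w+\mathcal A/2\le2W_1(0)$. Since $|\xi(1)|^2\le2\mathcal A$, we obtain $W_1(1)\le w+2\mathcal A\le8W_1(0)$. ∎

We need two estimates of $Z$. In both cases $\|x\|\le|x|$, so Parseval's identity gives $S\lesssim E$. Also $Q\le4E^2$. Thus

$$Z\lesssim E+E^2 . \tag{13}$$

In case II put $G=\int_0^1\|\nabla V\|^4dt$ and $r_j=\int_{-1}^1\|f_j\|^4dt$, so that $s_j^2\lesssim r_j^{1/2}$. The Littlewood–Paley inequality [13] states that $\int(\sum_jg_j^2)^2\lesssim\int g^4$ for the dyadic Fourier blocks $g_j$ of a real function $g$. Applied to each coordinate, it gives $\sum_jr_j\lesssim Q$.

Integration by parts bounds the $i$th coordinate of $\hat f(\nu)$ by $C(1+|\nu|)^{-1}\int_0^1(|v_i|+|\dot v_i|)\,dt$. The Hausdorff–Young inequality $\|g\|_{L^4}\lesssim\|\hat g\|_{\ell^{4/3}}$ then gives $r_j\lesssim2^{-j}(Q+G)$. Using the first bound for $j<J$ and the second for $j\ge J$, we find

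$$S\lesssim(JQ)^{1/2}+2^{-J/2}(Q+G)^{1/2},\qquad Z\lesssim E+JQ+2^{-J}G . \tag{14}$$

An interval $I$ of length $\tau$ is reduced to the unit interval by $\tilde t=t/\tau$, $\tilde q=\tau q$, $\tilde V=\tau^4V$. This preserves $M=1$ and turns $W_\tau$ into a constant multiple of $W_1$. Lemma 4 therefore holds on $I$ for $W_\tau$, with

$$Z(I)\lesssim\tau^4E+\tau^8E^2, \tag{15}$$

and in case II also

$$Z(I)\lesssim\tau^4E+\tau^7\int_I\big(J\|v\|^4+2^{-J}\tau^4\|\nabla V\|^4\big)dt . \tag{16}$$

*Proof of Theorem 1.* Take $\tau_0=cE^{-1/4}$, with $c$ an absolute constant so small that (15) gives $C_0Z(I)<1$ for all $|I|\le\tau_0$. Any time $t\ge\tau_0$ is an integer multiple of some $\tau\in[\tau_0/2,\tau_0]$. Lemma 4 gives

$$|\dot\xi(t)|^2+\tau^{-2}|\xi(t)|^2\le W_\tau(t)\le9^{t/\tau}W_\tau(0).$$

Hence $\lambda\le2\ln3/\tau_0$, which is (2). ∎

*Proof of Theorem 2.* Let $\sigma_i(I)$ be the singular values of the propagator over $I$, measured in $W_{|I|}$ at both ends. By Lemma 4, the number $m(I)$ of them exceeding 3 is at most $C_0Z(I)$. Put $\mathcal F(I)=\sum_i\ln^+(\sigma_i(I)/3)$. Then

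$$\ln\|\wedge^k\Phi_I\|\le k\ln3+\mathcal F(I) \tag{17}$$

for every $k$, with equality for $k=m(I)$.

Let $I'$ and $I''$ be the halves of $I$. Since $W_\tau\le W_{\tau/2}\le4W_\tau$, passing to the metric of the halves costs at most a factor $2^k$. Using (17) with $k=m(I)$ on all three intervals gives

$$\mathcal F(I)\le m(I)\ln6+\mathcal F(I')+\mathcal F(I'').$$

By (15), $m$ and $\mathcal F$ vanish on all sufficiently short intervals, so this recursion terminates. Thus $\mathcal F(I)$ is at most $C$ times the sum of $Z$ over all dyadic subintervals of $I$.

At the $l$th level of subdivision, the sum of the right-hand sides of (15) or (16) is at most $2^{-3l}$ times its value for $I$. Consequently $\mathcal F(I)$ itself obeys (15) and (16).

Divide $[0,t]$ into equal intervals of length between $\tau/2$ and $\tau$, and add the inequalities (17). As in the previous proof, the change to the Euclidean metric costs a factor bounded independently of $t$. With (16) we obtain (3). With (15) we obtain

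$$\Lambda_k\lesssim(k+\tau^4E+\tau^8E^2)/\tau ,$$

and the choice $\tau^4E=\sqrt k$ proves (a).

For (c), average (3) over the Gibbs state. Birkhoff's theorem gives $\langle\bar Q\rangle=3nT^2$ and $\langle\bar G\rangle=nT^2\Omega^4$, and $T\le2\varepsilon$ because $V\ge0$. Choose

$$J=\lceil\log_2(2+\Omega^4/\varepsilon)\rceil,\qquad \tau^4\varepsilon=\theta:=\min\{k/n,\,(k/nJ)^{1/2}\}\le1 .$$

Then $2^{-J}\tau^4\Omega^4\le1$, so $\langle\Lambda_k\rangle\lesssim(k+n\theta+nJ\theta^2)/\tau\lesssim k/\tau$. This is (4). ∎

The powers in these bounds cannot be improved. Consider first

$$V=\tfrac14(x^4+y^4)+2x^2y^2 .$$

The orbit $x=y=u(t)$, with $\ddot u=-5u^3$, is periodic. Its transverse variation obeys $\ddot\xi=u^2\xi$. Both diagonal entries of the monodromy matrix exceed 1, so the orbit is hyperbolic. By scaling, it has an exponent $cE^{1/4}$ with $c>0$ at every energy. Hence (2) is optimal, even for one fixed confining potential with a unique minimum.

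If $k$ independent copies of this orbit share the energy equally, then $\Lambda_k\ge ck(E/k)^{1/4}$. This matches (3) with $J=1$ and $\tau=(k/E)^{1/4}$.

To test the power $k^{7/8}$, fix a smooth $\psi\ge0$ with $\psi(z)=0$ for $|z|\le1$ and $\psi(z)=z^4$ for $|z|\ge2$. Put $b=k^{1/4}$, fix a small $\delta\in(0,\frac12]$, and take

$$V=2z^2+b^4\psi(z/b)+\sum_{i=1}^k\Big[\tfrac12(1+\delta z/b)\,x_i^2+x_i^4\Big].$$

The sum is nonnegative for $|z|\le2b$. Otherwise it is at least $-\delta^2b^2z^2/16\ge-z^4$. Thus $V\ge0$, and case II holds with $M$ independent of $k$.

The orbit $z=b\cos2t$, $x_i=0$ has $E=2\sqrt k$. Each of its $k$ transverse variations obeys $\ddot\xi+(1+\delta\cos2t)\xi=0$, which is in parametric resonance. Hence $\Lambda_k\ge ck$, of the same order as $k^{7/8}E^{1/4}$. A bound proportional to $k^{3/4}E^{1/4}$ is therefore false for general trajectories.

The first example owes its strong instability to a degenerate minimum. A rigid cluster is less unstable, as an elementary calculation in a co-rotating frame [14] shows.

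*Proof of Theorem 3.* Constants may now depend on $V$. The center of mass moves freely, so we remove it. Let $\mathcal T=\{Xq_*:X\in so(3)\}$, and let $\Pi$ project onto its orthogonal complement. Energy conservation keeps the trajectory close to the rotated copies of $q_*$. We can therefore write $q=g(t)(q_*+y)$, with $g\in SO(3)$ and $y\perp\mathcal T$. The quantities $y$, $v$ and $\omega=g^{-1}\dot g$ are all $O(\sqrt E)$.

For constant $X\in so(3)$, the pair $(Xq,Xv)$ solves the linearized equation. Write a general solution as

$$\xi=ga+Xq,\qquad \dot\xi=gb+Xv ,$$

where $X(t)$ is fixed by $a\perp\mathcal T$. This determines $X$ uniquely, because $q_*$ is not collinear and $y$ is small. With $\tilde X=g^{-1}\dot Xg$,

$$\dot a=b-\omega a-\tilde X(q_*+y),\qquad \dot b=-D^2V(q_*+y)a-\omega b-\tilde Xg^{-1}v .$$

Projecting the first equation on $\mathcal T$ gives $|\tilde X|=O(|a|+|b|)$. Hence $\dot a=\Pi b$ and $\dot b=-K_*a$, up to errors $O(\sqrt E)(|a|+|b|)$, where $K_*=D^2V(q_*)$.

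The form $W=|b|^2+K_*(a,a)$ is positive definite for $a\perp\mathcal T$, and $K_*\Pi=K_*$. Therefore $|\dot W|\le C_V\sqrt E\,W$. Since $|\dot X|=O(\sqrt W)$, the component $X$ has no faster exponential growth. ∎

We can now return to the laws of Ref. [1]. There the ground state receives Maxwellian velocities, so the mean excitation energy is $3NT/2$. Once the cores of the pair forces are smoothed so that (1) holds, Theorem 1 and Jensen's inequality give

$$\langle\lambda\rangle\le C(MNT)^{1/4}$$

at every temperature. The maximum at $T_c$ thus has finite height, as Hessian bounds also imply.

If the ground state is rigid, Theorem 3 applies except for energies whose probability is exponentially small in $1/T$. Theorem 1 controls the contribution of those energies. Hence $\langle\lambda\rangle=O(T^{1/2})$, and $T^{0.4498}$ cannot be the limiting law. Both expressions of Ref. [1] may still describe finite-time data over a limited range of temperatures.

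To conclude, a potential that is bounded below and has bounded fourth derivative obeys one universal law, $\lambda\le C(ME)^{1/4}$, whatever its size, stiffness or ground state. Its counterpart for the entropy per degree of freedom survives the thermodynamic limit when the couplings are summable.

Three points remain open. Our examples of optimality are periodic orbits, and we prove no positive lower bound in a Gibbs state. We do not know whether the factor $L^{1/8}$ can be removed. Finally, a bound uniform in $N$ for continuum fluids would require control of the local crowding of particles.

---

[1] A. Bonasera, V. Latora and A. Rapisarda, Phys. Rev. Lett. **75**, 3434 (1995); chao-dyn/9505006.

[2] B. A. Huberman and J. Rudnick, Phys. Rev. Lett. **45**, 154 (1980).

[3] V. Latora, A. Rapisarda and S. Ruffo, Phys. Rev. Lett. **80**, 692 (1998); A. S. de Wijn, B. Hess and B. V. Fine, arXiv:1410.5599; A. Schuckert and M. Knap, arXiv:1905.00904; T. Bilitewski, S. Bhattacharjee and R. Moessner, arXiv:2011.04700.

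[4] T. Bilitewski, S. Bhattacharjee and R. Moessner, Phys. Rev. Lett. **121**, 250602 (2018).

[5] J. Kurchan, arXiv:1612.01278; S. Pappalardi and J. Kurchan, arXiv:2106.13269.

[6] G. Gur-Ari, M. Hanada and S. H. Shenker, arXiv:1512.00019.

[7] K. Hashimoto, K. Murata, N. Tanahashi and R. Watanabe, Phys. Rev. D **106**, 126010 (2022).

[8] S. Das, arXiv:2602.21149.

[9] Ya. B. Pesin, Russian Math. Surveys **32**(4), 55 (1977).

[10] C. Fefferman and D. H. Phong, Proc. Natl. Acad. Sci. USA **75**, 4673 (1978); N. Lerner and Y. Morimoto, Publ. Res. Inst. Math. Sci. **43**, 329 (2007); L. Korobenko and E. T. Sawyer, arXiv:2107.12840.

[11] J.-M. Bony, Ann. Sci. École Norm. Sup. **14**, 209 (1981).

[12] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982); E. H. Lieb, J. Funct. Anal. **51**, 159 (1983) and Commun. Math. Phys. **92**, 473 (1984).

[13] A. Zygmund, *Trigonometric Series*, 2nd ed. (Cambridge University Press, 1959), Chaps. XII and XV.

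[14] C. Eckart, Phys. Rev. **47**, 552 (1935).
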